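# Bi-Oriented Graphs and the Deformation Complex of Quantum Groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Morand used a cocycle of bi-oriented graphs to deform the big bracket of Lie bialgebroids into an exotic $L_\infty$-structure. He conjectured that this structure, and not the big bracket, governs quantum groupoids. We prove this over affine space. We construct the dg Lie algebra controlling deformations of an associative bialgebroid and prove a Hochschild–Kostant–Rosenberg theorem for it. We then show that its minimal model is the exotic structure, with a non-zero coefficient. No Drinfeld associator is involved. When the base dimension and the rank are at least two, there is no formality morphism for Lie bialgebroids and no quantization functor. Along the way we show that bi-oriented graphs account for all wheel-free universal deformations of the big bracket by higher operations.

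*2020 Mathematics Subject Classification:* 53D55; 18G85; 17B62; 16T10.

## 1 Introduction

The quantization theorems for Poisson manifolds [8] and for Lie bialgebras [2, 12] can both be stated as formality theorems. In each case a dg Lie algebra controls the quantum objects, its cohomology controls the classical ones, and the two are quasi-isomorphic. For infinite-dimensional Poisson manifolds this fails. The Schouten bracket has to be replaced by the Kontsevich–Shoikhet $L_\infty$-structure [17], which comes from the unique class of degree one in the oriented graph complex [19].

Lie bialgebroids [11] include both Poisson manifolds and Lie bialgebras. Their quantum counterparts are P. Xu's quantum groupoids [20], which are deformations of associative bialgebroids. In [15], K. Morand constructed an $L_\infty$-deformation $\theta$ of the big bracket of Lie bialgebroids from a bi-oriented graph cocycle $\Theta_3$. He regarded $\Theta_3$ as a potential obstruction to quantization and conjectured the following picture [15, Section 4.4]. Let $\mathcal O_E$ be the symmetric algebra of a vector bundle $E$, viewed as a commutative and cocommutative bialgebroid.

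1. The deformations of $\mathcal O_E$ are controlled by an analogue of the Gerstenhaber–Schack complex.
2. The cohomology of this complex is the deformation complex $\mathfrak a$ of Lie bialgebroids, with the big bracket.
3. The transferred $L_\infty$-structure on $\mathfrak a$ is $\theta$, that is, the obstruction is hit.
4. Consequently there is no formality morphism for Lie bialgebroids.

All four statements were left open. As explained in [15], the difficulty begins with the first, because bialgebroids are not presented as algebras over a properad. We prove all four in the local setting in which $\theta$ is defined there.

**Theorem 1.1 (minimal model).** *Let $E$ be the trivial bundle of rank $r$ over the affine space of dimension $m$. The deformations of the bialgebroid $\mathcal O_E$, including those of its base, are controlled by a dg Lie algebra $\mathfrak g_E$ whose cohomology is $(\mathfrak a,\{\cdot,\cdot\})$. After $\Theta_3$ is multiplied by a non-zero rational constant, independent of $m$ and $r$, there is a universal $L_\infty$ quasi-isomorphism*
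$$(\mathfrak a,\theta)\xrightarrow{\ \sim\ }\mathfrak g_E .$$

**Theorem 1.2 (no-go).** *If $m,r\geq2$, then $\mathfrak g_E$ is not formal. Moreover, there is no quantization functor from formal Lie bialgebroid structures on $E$ to deformations of $\mathcal O_E$.*

The terms "universal" and "quantization functor" are defined in Sections 2.3 and 4.3. Theorem 1.2 makes no universality assumption, so it also excludes formality morphisms that use wheels. It does not contradict Xu's conjecture that each individual Lie bialgebroid is quantizable; see Section 4.4. Theorem 1.1 supplies the last row of Table 1.

**Table 1.** The $\Theta$-graph and the structures it describes.

| $d$ | oriented colours | classical bracket | its $\Theta$-deformation describes |
|---|---|---|---|
| 1 | 0 | symplectic Poisson bracket | the Moyal commutator |
| 2 | 1 | Schouten bracket | Hochschild cochains in infinite dimension [17, 19] |
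| 3 | 2 | big bracket | the deformation complex of bialgebroids |

Several ideas in the proof come from earlier work. Identifying a minimal model through graph cohomology follows Willwacher [19] and Merkulov–Willwacher [14]. Theorem 4.3 below is the analogue for Lie bialgebroids of a theorem of Merkulov–Willwacher on Lie bialgebras [13]. The operad attached to a bialgebroid appears in [9], and the cotangent complex of a dg operad is described in general by Harpaz–Hoang [6]. The last step is a Groenewold-type argument [5]. Dolgushev–Tamarkin–Tsygan used such an argument to show that the truncated Hochschild complex $C^{\geq1}$ is not formal [1, Theorem 15].

**Organisation of this paper.** Section 2 recalls the big bracket and the graph complexes acting on it. Section 3 constructs the deformation complex of a bialgebroid and expresses its cohomology through Ext groups. Section 4 determines the minimal model, proves the two theorems, and discusses their meaning for quantization.

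**Conventions.** The ground field $\mathbb K$ has characteristic zero. Operads are non-symmetric and may have operations of arity zero. The operad $\mathsf{As}$ of unital associative algebras has one basis element $\mu_n$ in each arity $n\geq0$. The letter $\Lambda$ denotes a local Artin $\mathbb K$-algebra with residue field $\mathbb K$.

## 2 Graded geometry and graph complexes

### 2.1 Lie bialgebroids

Let $U$ and $W$ be vector spaces of dimensions $m$ and $r$, with bases $x^\mu$ and $e_a$. Put $R=S(U)$, so that the sections of $E$ form the module $R\otimes W$. Then $\mathcal O_E=R\otimes S(W)$. Its source and target maps are both the inclusion of $R$, and $W$ consists of primitive elements.

Let $\mathfrak p=\mathbb K[x^\mu,p_\mu,\xi^a,\zeta_a]$, with $|x|=0$, $|\xi|=|\zeta|=1$ and $|p|=2$. The *big bracket* is the Poisson bracket of degree $-2$ that pairs $p$ with $x$ and $\xi$ with $\zeta$. The monomials of a given *type* $x^ip^j\xi^k\zeta^l$ span the space
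$$\operatorname{Hom}\big(S^jU\otimes\wedge^kW,\ S^iU\otimes\wedge^lW\big).$$
We therefore call $p,\xi$ *inputs* and $x,\zeta$ *outputs*.

A monomial is *admissible* if it contains $p$ or $\zeta$, and also contains $p$ or $\xi$. The admissible monomials span a Lie subalgebra $\mathfrak a$, denoted $\mathcal A^E_{\rm Lie}$ in [15]. We grade it by $|F|-2$, so that it lies in non-negative degrees. The space $\mathfrak a^0$ consists of the infinitesimal automorphisms of the bundle $E$. An element of $\mathfrak a^1$ has the form
$$\mathscr H=\rho_a^\mu\,\xi^ap_\mu+f_{ab}^c\,\xi^a\xi^b\zeta_c+\sigma^{a\mu}\,\zeta_ap_\mu+C_c^{ab}\,\zeta_a\zeta_b\xi^c ,\tag{2.1}$$
with coefficients in $R$. It is a Lie bialgebroid structure exactly when $\{\mathscr H,\mathscr H\}=0$.

Let $B=\mathbb K[x,\zeta]=R\otimes\wedge W$, and let
$$\mathfrak n=\prod_{k\geq1}\operatorname{Hom}\big(S^k(B[2]),B[2]\big)$$
be the Lie algebra of coderivations of $S^{\geq1}(B[2])$. Reading $p$ as $\partial/\partial x$ and $\xi$ as $\partial/\partial\zeta$ turns elements of $\mathfrak a$ into multiderivations of $B$. This embeds $\mathfrak a$ as a Lie subalgebra of $\mathfrak n$.

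### 2.2 Bi-oriented graphs

Consider graphs whose edges carry two independent directions, black and red. A graph with $N$ vertices and $k$ edges has degree $3(N-1)-2k$, and the differential splits vertices. Such a graph acts on $N$ elements of $\mathfrak p$ as follows [15, Section 4.3].

- If the two directions of an edge agree, it applies $\partial/\partial x^\mu$ at its tail and $\partial/\partial p_\mu$ at its head.
- If they disagree, it applies $\partial/\partial\xi^a$ at its black tail and $\partial/\partial\zeta_a$ at its black head.

Thus red arrows always run from outputs to inputs. The action is a morphism of dg Lie algebras, denoted $\mathsf{Rep}$, from graphs to Chevalley–Eilenberg cochains.

We use three complexes of connected graphs whose vertices are at least bivalent:
$$\mathsf G^{\rm bi}\subset\mathsf G^{\rm s}\subset\mathsf G .$$
Graphs in $\mathsf G$ have no red cycle. Those in $\mathsf G^{\rm s}$ have in addition a black source. Those in $\mathsf G^{\rm bi}$ have no cycle of either colour.

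**Theorem 2.1** (Willwacher, Živković).

1. *$H^k(\mathsf G)=0$ for $k<-1$.*
2. *The inclusion $\mathsf G^{\rm bi}\subset\mathsf G^{\rm s}$ is a quasi-isomorphism.*
3. *$H^k(\mathsf G^{\rm bi})=0$ for $k\leq0$, and $H^1(\mathsf G^{\rm bi})$ is spanned by a class $\Theta_3$ with six vertices and seven edges.*

Indeed, by [19, 21, 22] the complexes $\mathsf G$ and $\mathsf G^{\rm bi}$ have the cohomology of the connected Kontsevich complexes in dimensions $2$ and $1$ respectively; see also [15, Theorem 3.1]. In dimension $2$ the only class of negative degree is the one-loop class of degree $-1$ [18]. In dimension $1$ the first class is the $\Theta$-graph. The second item is [22, Theorem 1.1(3)]. On polygons it is an equality, since a directed polygon has a source exactly when it is not a cycle.

The cocycle $\Theta_3$ extends to a Maurer–Cartan element. Its image under $\mathsf{Rep}$ is Morand's $L_\infty$-structure $\theta$ on $\mathfrak a$ [15, Theorem 1.1]. The brackets of $\theta$ are
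$$\theta_2=\{\cdot,\cdot\},\qquad\theta_6=\mathsf{Rep}(\Theta_3),\qquad\theta_{10},\qquad\theta_{14},\qquad\dots$$
We choose them over $\mathbb Q$. For $c\in\mathbb K$, the brackets $c^k\theta_{4k+2}$ form an $L_\infty$-structure $\theta^{(c)}$, which corresponds to $c\,\Theta_3$. No explicit representative of $\Theta_3$ will be used.

### 2.3 Universal operations

Let $F,F'$ run over the simple polynomial functors $S_\lambda U\otimes S_\nu W$, and write $|F|\in\mathbb N^2$ for the bidegree. A *wiring* is a map
$$\operatorname{Hom}(F_1,F_1')\otimes\dots\otimes\operatorname{Hom}(F_N,F_N')\to\operatorname{Hom}(F,F')$$
obtained in three steps. One joins some outputs to inputs without creating a directed cycle. One tensors with copies of $\mathrm{id}_U$ and $\mathrm{id}_W$, called *strands*. Finally one permutes and symmetrises the remaining inputs and outputs.

We shall meet graded spaces which in each degree have the form
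$$\bigoplus_{w\in\mathbb Z^2}\ \prod_{|F'|-|F|=w}M_{F,F'}\otimes\operatorname{Hom}(F,F'),\tag{2.2}$$
where the multiplicity spaces $M_{F,F'}$ do not depend on $U$ and $W$. The space $\mathfrak a$ is an example. A multilinear operation between such spaces is *universal* if each component is a sum of wirings tensored with maps of multiplicity spaces, independently of $U$ and $W$. Thus "universal" always includes "wheel-free". The brackets of $\theta$ are universal, because their graphs have no red cycle.

Call a monomial of $\mathfrak p$ *generic* if no index of $U$ and no index of $W$ occurs in it twice. A universal linear map on the monomials of one type is determined by its value on one generic monomial, in all sufficiently large dimensions. To see this, put further distinct indices on the strands. Inequivalent wirings then contribute to different matrix coefficients.

## 3 Deformations of bialgebroids

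### 3.1 Bialgebroids as operads

Let $H$ be a left bialgebroid over an associative algebra $R$, with source $\alpha$, target $\beta$, coproduct $\Delta$ and counit $\epsilon$. Every left $H$-module is an $R$-bimodule through $\alpha$ and $\beta$, and $H$-modules form a monoidal category under $\otimes_R$. The coendomorphism operad of the object $H$ is
$$P(n)=\operatorname{Hom}_H(H,H^{\otimes_Rn})=H^{\otimes_Rn},\qquad P(0)=R .$$
It receives a map from $\mathsf{As}$, given by $\mu_n=1\otimes\dots\otimes1$; compare [9].

Conversely, let $P$ be any operad under $\mathsf{As}$, and write $\mu=\mu_2$. Then $R=P(0)$ is an algebra under $\mu$, and $H=P(1)$ is an algebra under composition. The maps $\alpha(u)=\mu(u,\mathrm{id})$ and $\beta(u)=\mu(\mathrm{id},u)$ are a homomorphism and an anti-homomorphism $R\to H$ with commuting images. We call $P$ *Segal* if the maps
$$H^{\otimes_Rn}\to P(n),\qquad h_1\otimes\dots\otimes h_n\mapsto\mu_n(h_1,\dots,h_n)\tag{3.1}$$
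are bijective.

**Lemma 3.1.** *Bialgebroids are equivalent to Segal operads. If $H$ is projective as a left $R$-module, then flat deformations of the bialgebroid $(H,R)$ over $\Lambda$ are equivalent to flat deformations of $P$ as an operad under $\mathsf{As}$.*

*Proof.* The operad of a bialgebroid is Segal by construction. Given a Segal operad, define $\Delta(h)=h_{(1)}\otimes h_{(2)}$ by $h\circ\mu=\mu(h_{(1)},h_{(2)})$, and put $\epsilon(h)=h\circ\mu_0$. Composing $h$ with the associativity and unit relations of $\mu$ gives coassociativity and counitality. Composing $h$ with $\mu(\beta(u),\mathrm{id})=\mu(\mathrm{id},\alpha(u))$ gives the Takeuchi condition
$$h_{(1)}\beta(u)\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}\alpha(u).$$
Associativity of $\mu$ shows that $\Delta$ and $\epsilon$ are bimodule maps. Associativity of composition gives $\Delta(hh')=\Delta(h)\Delta(h')$ and $\epsilon(hh')=\epsilon(h\,\alpha\epsilon(h'))=\epsilon(h\,\beta\epsilon(h'))$. The two constructions are mutually inverse.

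Now suppose that $R_\Lambda$ and $H_\Lambda$ are $\Lambda$-flat. Since $H$ is projective over $R$, the module $H_\Lambda$ is projective over $R_\Lambda$. Its tensor powers over $R_\Lambda$ are then $\Lambda$-flat, so a deformation of the bialgebroid gives one of $P$. Conversely, for a flat deformation of $P$, the map (3.1) has a flat target and is bijective modulo the maximal ideal. It is therefore bijective. ∎

From now on we assume that $H$ is projective as a left $R$-module. Choose a quasi-free resolution $A\to\mathsf{As}$. Extend it, by freely adjoining generators, to a quasi-free resolution $Q\to P$. Both are taken in non-positive degrees. The *deformation complex* of the bialgebroid is the dg Lie algebra
$$\mathfrak g=\operatorname{Der}_A(Q)$$
of derivations of $Q$ that vanish on $A$.

Operads under $A$ are algebras over a coloured operad, so the standard deformation theory of algebras applies [7]. For a Maurer–Cartan element $\gamma$ over $\Lambda$, the operad $H^0(Q\otimes\Lambda,d+\gamma)$ is a flat deformation of $P$ under $\mathsf{As}$. Every deformation arises in this way, and isomorphisms correspond to homotopy classes of gauge equivalences. By Lemma 3.1, $\mathfrak g$ controls the deformations of the bialgebroid.

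### 3.2 Cohomology

An *infinitesimal $P$-bimodule* is a sequence $M(n)$ with associative and unital partial compositions by elements of $P$ on both sides. For $P=\mathsf{As}$ this is a cosimplicial vector space. We write $C(M)=\prod_nM(n)[-n]$ for the associated complex. Each $M(n)$ is a left $H$-module and a right $H^{\otimes n}$-module. We write $\operatorname{Ext}_n$ for Ext groups of such bimodules.

**Proposition 3.2.** *Let $M$ be an infinitesimal $P$-bimodule in degree zero. There is an exact triangle*
$$\operatorname{Der}_A(Q,M)[-2]\to X\to C^{\geq1}(M),$$
*where $X$ has a convergent spectral sequence with*
$$E_1^{n,q}=\operatorname{Ext}_n^q\big(P(n),M(n)\big),\qquad n\geq1 .$$
*The second arrow respects the filtrations by $n$. On $E_1^{n,0}$ it is evaluation at $\mu_n$.*

*Proof.* Let $\mathrm{Fr}_P(n)$ be the free infinitesimal bimodule on one generator of arity $n$. If $V$ is a cosimplicial vector space, the aritywise product $V\otimes P$ is an infinitesimal $P$-bimodule. Let $J_P(N)=\mathbb K^N\otimes P(N)$ be the bimodule of operations with one marked input. Composing into the marked input produces the sum of the markings of the new inputs.

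For a quasi-free operad $Q$, let $\Omega_Q$ be the bimodule representing derivations. There is an exact sequence
$$0\to\Omega_Q\to\mathrm{Fr}_Q(1)\to J_Q\to0 .$$
Its terms are spanned by trees of generators with a marked vertex, edge and leaf respectively. Here the root and the leaves count as edges. The first map sends a vertex to its output edge minus the sum of its input edges. The second sends an edge to the sum of the leaves above it. Exactness holds tree by tree.

The first two terms are semi-free, so they resolve $J_Q$. Compare this resolution with the one for $A$, induced up to $Q$. The terms $\mathrm{Fr}(1)$ cancel, and we obtain an exact triangle
$$\operatorname{Der}_A(Q,M)[-1]\to\operatorname{RHom}_P(J_P,M)\to\operatorname{RHom}_{\mathsf{As}}(J_{\mathsf{As}},M).\tag{3.2}$$
We have used that quasi-isomorphic operads have equivalent derived categories of infinitesimal bimodules.

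Put $Y_n=\mathrm{Fr}_{\mathsf{As}}(n)$. The space $Y_n(N)$ has as basis the monotone maps $[n]\to[N]$. Thus $Y_\bullet(N)$ is the unnormalised chain complex of the $N$-simplex, and $\cdots\to Y_2\to Y_1$ resolves $\ker(Y_0\to\mathbb K)=J_{\mathsf{As}}$. It follows that the last term of (3.2) is $C^{\geq1}(M)[1]$, and that $Y_{\geq1}\otimes P$ resolves $J_P$.

It remains to show that $Y_n\otimes P$ is the value on $P(n)$ of the derived left adjoint of $M\mapsto M(n)$. That value is
$$\bigoplus_{k,i,k_1,\dots,k_n}P(k)\otimes^{\mathbb L}_{H}P(n)\otimes^{\mathbb L}_{H^{\otimes n}}\big(P(k_1)\otimes\dots\otimes P(k_n)\big),$$
where $H$ acts on the $i$-th input of $P(k)$. For left $H$-modules $M_j$ we have
$$P(n)\otimes_{H^{\otimes n}}(M_1\otimes\dots\otimes M_n)=M_1\otimes_R\dots\otimes_RM_n .$$
Free $H$-modules and the modules $P(k)$ are flat as left $R$-modules, so no higher Tor groups occur. The same applies to the tensor product with $P(k)$. Each summand is therefore $P(N)$, where $N=k-1+\sum k_j$. The summands with a given $N$ are indexed by the basis of $Y_n(N)$, as required. ∎

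For $R=\mathbb K$ and $M=P$, the groups $E_1^{n,q}$ are the Hochschild groups $HH^q(H,H^{\otimes n})$. So this description extends that of Gerstenhaber–Schack cohomology [3].

We now take $H=\mathcal O_E$, so that $P(n)=R\otimes S(W)^{\otimes n}$, and write $\mathfrak g_E$ for $\mathfrak g$. Let $P'$ be the same operad built on a second pair $(U',W')$. We view it as an infinitesimal $P$-bimodule through $P\to\mathsf{As}\to P'$, where the first map kills $U$ and $W$.

**Proposition 3.3.** *The cohomology of $\operatorname{Der}_A(Q,P')$ is the sum, over all admissible types $x^ip^j\xi^k\zeta^l$, of the spaces*
$$\operatorname{Hom}\big(S^jU\otimes\wedge^kW,\ S^iU'\otimes\wedge^lW'\big),$$
*placed in degree $2j+k+l-2$.*

*Proof.* The bimodule $P(n)$ is the quotient of the polynomial ring $H^{\otimes(n+1)}$ by the ideal generated by a space of linear forms $L_n\cong U^{\oplus n}\oplus W$. For both $M=P$ and $M=P'$, the space $L_n$ annihilates $M(n)$. The Koszul resolution gives
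$$\operatorname{Ext}_n^q\big(P(n),M(n)\big)=M(n)\otimes\wedge^qL_n^* .\tag{3.3}$$
In particular the row $q=0$ cancels against $C^{\geq1}(M)$. So $\operatorname{Der}_A(Q,M)[-2]$ has a spectral sequence whose first page is (3.3) for $n,q\geq1$.

The cofaces on this page are obtained by tensoring with $P(2)$ and then applying a structure map of $M$. They are compatible with Yoneda products. It therefore suffices to compute them on $L_n^*\subset\operatorname{Ext}^1_n(P(n),P(n))$.

An element $\phi\in U^*\oplus W^*$ is a constant derivation of $H$, hence a class in $HH^1(H,H)$. Let $\phi_0$ be the class it induces on $P(n)$ through the left action. Let $\phi_1,\dots,\phi_n$ be those induced through the right actions. Translations in $x$ are automorphisms of the bialgebroid, whereas a translation $g$ in $e$ satisfies $\Delta g=(g\otimes1)\Delta=(1\otimes g)\Delta$. Hence
$$\phi_0=\phi_1+\dots+\phi_n\quad(\phi\in U^*),\qquad\quad\phi_0=\phi_1=\dots=\phi_n\quad(\phi\in W^*).$$
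These classes identify $L_n^*$ with $(U^*)^{\oplus n}\oplus W^*$.

The $i$-th inner coface sends $\phi_i$ to the class $\phi_0$ of the inserted factor $P(2)$. This is $\phi_i+\phi_{i+1}$ for $\phi\in U^*$, and $\phi_i$ for $\phi\in W^*$. The other classes are only relabelled, and the outer cofaces also only relabel $\phi_1,\dots,\phi_n$.

For $M=P'$ the first page is therefore the part $n,q\geq1$ of
$$S(U')\otimes\wedge W^*\otimes\big(S(W')\otimes\wedge U^*\big)^{\otimes n},$$
with the cobar differential of the primitively generated Hopf algebra $S(W')\otimes\wedge U^*$. The cohomology of the whole complex is freely generated by:

- $x\in U'$, in bidegree $(n,q)=(0,0)$;
- $\xi\in W^*$, in bidegree $(0,1)$;
- $\zeta\in W'$, in bidegree $(1,0)$;
- $p\in U^*$, in bidegree $(1,1)$.

The differential vanishes on the column $n=0$, so truncation commutes with cohomology. The conditions $n\geq1$ and $q\geq1$ say exactly that a monomial is admissible. Each type occurs once and the later differentials preserve the type, so they vanish. ∎

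## 4 Universal models

### 4.1 The minimal model

We construct $Q$ in the semisimple category of polynomial functors of $(U,W)$, adjoining to $A$ only generators of positive polynomial degree. The finite sums of derivations that are homogeneous in $U$ and $W$ form a dg Lie subalgebra $\mathfrak g^{\rm fin}\subset\mathfrak g_E$. It has the form (2.2), and its differential and bracket are universal.

The inclusion $\mathfrak g^{\rm fin}\subset\mathfrak g_E$ is a quasi-isomorphism. Indeed, $\mathfrak g_E\simeq\operatorname{Der}_A(Q,P)$, and the groups (3.3) for $M=P$ are the same in the graded and the ungraded sense, because $L_n$ is finite-dimensional.

**Proposition 4.1.** *There are a universal $L_\infty$-structure $\ell$ on $\mathfrak a$, with $\ell_1=0$, and a universal $L_\infty$ quasi-isomorphism $(\mathfrak a,\ell)\to\mathfrak g^{\rm fin}$.*

*Proof.* Write the differential as $d_0+d_1$, where $d_0$ consists of the wirings without strands. Then $d_0$ acts on the multiplicity spaces, while $d_1$ strictly increases $|F|$.

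The differential of a derivation involves applying it to one factor in a monomial of generators. Strands are absent exactly when all the other factors lie in $A$. So $d_0$ is the differential of $\operatorname{Der}_A(Q,Q')$, where $Q'$ is a second copy of $Q$ on which $Q$ acts through $Q\to A$. Since $Q'\simeq P'$, Proposition 3.3 gives $H(\mathfrak g^{\rm fin},d_0)=\mathfrak a$.

Contract each multiplicity space onto its cohomology and apply the homological perturbation lemma to $d_1$. The series converge in the product (2.2), and yield a universal contraction onto $\mathfrak a$. A wiring with one argument changes the degree in $\mathfrak a$ by twice its number of strands. The induced differential has degree one, so it vanishes.

Homotopy transfer [10, Section 10.3] now gives the result. For homogeneous arguments each component of the transfer formulae is a finite sum, so these formulae are universal. ∎

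To identify $\ell_2$ we use two families of first-order deformations of $\mathcal O_E$, over $\mathbb K[t]/(t^2)$.

**(I)** Any pair $(t\rho,tf)$ is a Lie algebroid structure on $E$ modulo $t^2$. Its enveloping algebra is a bialgebroid with $\alpha=\beta$. It is flat by the Poincaré–Birkhoff–Witt theorem [16].

**(II)** Given $(\sigma,C)$, keep the commutative product, the source and the counit, and set
$$\beta(x^\mu)=x^\mu+t\,\sigma^{a\mu}e_a,\qquad\Delta(e_c)=e_c\otimes1+1\otimes e_c+t\,C_c^{ab}\,e_a\otimes e_b .$$
The axioms hold on generators modulo $t^2$.

**Proposition 4.2.** *After each type in $\mathfrak a$ is rescaled by a non-zero constant, $\ell_2$ is the big bracket. The space $\mathfrak a^0$ then acts on $\mathcal O_E$ in the natural way. The deformations (I) and (II) represent the corresponding terms of (2.1), up to the normalisation of the four coefficients.*

*Proof.* We construct a Lie morphism $\Psi\colon(\mathfrak a,\ell_2)\to\mathfrak n$ and compare it with the embedding of Section 2.1.

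*Step 1: construction of $\Psi$.* The complex $C(P)[1]$ is a dg Lie algebra under the Gerstenhaber bracket, and the cohomology of $C(P)$ is a Gerstenhaber algebra [4]. Here $C(P)$ is a cobar complex, with cohomology $B$.

Lift $\mu$ to an $A_\infty$-multiplication in $A$. Twisting by it makes $C(Q)[1]$ a dg Lie algebra quasi-isomorphic to $C(P)[1]$. We take the product over arities separately in each polynomial degree. The Lie algebra $\mathfrak g^{\rm fin}$ acts on $C(Q)[1]$ by derivations.

The transferred $k$-ary bracket on $B$ has degree $3-2k\neq0$. It also preserves the degree in $W$, which on $B$ is the cohomological degree. So all transferred brackets vanish. By the minimal model theorem [8, Section 4], applied to polynomial functors, $C(Q)[1]$ is $L_\infty$-isomorphic to the sum of the abelian algebra $B[1]$ and a contractible complex.

The cohomology of the coderivations of $S^{\geq1}(C(Q)[2])$ is therefore the Lie algebra $\mathfrak n$. The action of $\mathfrak g^{\rm fin}$ induces the required $\Psi$. It is universal, since it is obtained by extending a derivation and composing with natural maps.

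*Step 2: the image contains $\mathfrak a^0$ and $\mathfrak a^1$.* A $k$-ary element of $\mathfrak n$ of degree $j$ changes the $W$-degree by $j+2-2k$. So a class of given degree and $W$-weight is sent into a single arity.

An element of $\mathfrak a^0$ is a derivation of $P$ of $W$-weight zero. The image of its class is unary, and is its natural action on $B$.

For a first-order deformation $P_t$, the image of its class is the first-order part of the $L_\infty$-structure transferred from $C(P_t)[1]$. In case (I) the weight is $-1$, so the image is binary. It is the Gerstenhaber bracket on cohomology, hence the biderivation given on generators by $\rho$ and $f$. In case (II) the weight is $+1$, so the image is unary. It is the Bockstein operator, hence the derivation given on generators by $\sigma$ and $C$, up to signs.

*Step 3: in large dimension, the image contains every generic admissible monomial $F$.* We argue by induction on $|F|$, and may assume $|F|\geq4$.

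Suppose $F$ contains an odd variable. Then we can choose such a variable $z$ so that $F=\pm zF'$ with $F'$ admissible. If $F$ contains $p$, any choice works. Otherwise $F$ has at least two factors $\xi$ or at least two factors $\zeta$, and we take one of those. With a new index $\nu$ we get $F=\pm\{p_\nu z,\,x^\nu F'\}$.

If $F$ has no odd variable, it contains at least two factors $p$. Writing $F=p_\mu F'$, we get $F=\pm\{p_\mu\zeta_a,\,\xi^aF'\}$ for any index $a$.

In both cases the first entry lies in $\mathfrak a^1$, and the second is generic, admissible and of lower degree. The image of $\Psi$ is a Lie subalgebra, so it contains $F$.

*Step 4: conclusion.* A monomial with the same torus weight as a generic monomial $F$ is a product of $F$ with factors $x^\mu p_\mu$ and $\xi^a\zeta_a$. So $F$ spans its weight space in its own degree. Since $\Psi$ is graded and equivariant, Step 3 gives $\Psi(F)=\kappa F$ with $\kappa\neq0$. By Section 2.3, $\Psi$ is multiplication by $\kappa$ on the whole type of $F$, in all dimensions. After rescaling, $\Psi$ is the embedding $\mathfrak a\subset\mathfrak n$. It is injective and preserves brackets, so $\ell_2$ is the big bracket. The remaining assertions follow from Step 2. ∎

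### 4.2 Universal deformations of the big bracket

Let $\mathsf D$ be the complex of universal Chevalley–Eilenberg cochains of $(\mathfrak a,\{\cdot,\cdot\})$ with values in $\mathfrak a$. We grade it so that $L_\infty$-structures have degree one. It is much larger than $\mathsf{Rep}(\mathsf G^{\rm bi})$. Its elements may be disconnected, may have black cycles, and may depend arbitrarily on the types of their arguments.

**Theorem 4.3.** *In arities at least three, $H^1(\mathsf D)$ is one-dimensional and spanned by $\theta_6$. In arities at least two, $H^0(\mathsf D)=0$.*

We first describe the universal cochains with values in all of $\mathfrak p$. They are formal series of *hairy graphs*, defined as follows.

- Every half-edge carries one of the letters $x,p,\xi,\zeta$. An edge joins $x$ to $p$ or $\xi$ to $\zeta$, and has the directions given in Section 2.2. Unpaired half-edges are *hairs*.
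- The letters at each vertex form an admissible type, and there is no red cycle.
- There may be components without vertices, namely the strands $x^\mu p_\mu$ and $\xi^a\zeta_a$. Each counts as two hairs.

Such a graph projects each argument to the type of its vertex and differentiates along the edges. If it has $N$ vertices, $k$ edges and $s$ strands, we put
$$D=3N-2k+2s .$$
This number is additive under disjoint union, and the degree of the cochain is $D-3$.

It is convenient to use the predual complex of finite linear combinations of graphs. Its differential $\partial$ lowers $D$ by one and has two kinds of terms. The first contracts an edge, giving zero if a red cycle appears. The second deletes a vertex that has exactly one edge, together with its hairs, and leaves the opposite half-edge as a hair. For a component with one vertex, the second kind of term produces strands.

This complex is the symmetric algebra $S(\mathsf C)$ on the complex $\mathsf C$ of connected graphs. Let $\mathsf C_0\subset\mathsf C$ be spanned by the graphs with no hair $p$ or $\zeta$. It is a subcomplex, by admissibility.

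Every non-empty graph has a hair $p$ or $\xi$, either on a strand or at a red source. So it takes values in $\mathfrak a$ exactly when it has a hair $p$ or $\zeta$. Hence $\mathsf D$ is dual to $S(\mathsf C)/S(\mathsf C_0)$.

**Lemma 4.4.** *In each loop order $g\geq1$, the map $\mathsf{Rep}$ induces quasi-isomorphisms*
$$\mathsf G\to\mathsf C^*,\qquad\mathsf G/\mathsf G^{\rm s}\to\mathsf C_0^*,\qquad\mathsf G^{\rm s}\to(\mathsf C/\mathsf C_0)^* .$$

*Proof.* The map $\mathsf{Rep}$ attaches hairs in all possible ways. Its transpose forgets the hairs and kills graphs that have a vertex with only one edge.

The *core* of a graph is obtained by forgetting the hairs and repeatedly removing univalent vertices. Filter by the number of core vertices. This filtration is finite for fixed $g$ and $D$. The associated graded differential acts only on the trees attached to the core. For a fixed core it gives the coinvariants, under the automorphisms of the core, of a tensor product $\bigotimes_vV_v$ over its vertices. We now compute these factors.

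Let $V$ be the complex of all collections of hairs and trees that can be attached to one root vertex, with no admissibility condition at the root. It is a free graded commutative dg algebra. Its generators are four variables $T_x,T_p,T_\xi,T_\zeta$ of degree zero, which count the hairs, and the planted trees. Let $\eta\colon V\to\mathbb K$ be the dg algebra map that sends each $T$ to $1$ and each tree to $0$.

For a monomial $u\in V$, let $y(u)$ be the planted tree whose first vertex carries $u$ and is joined to the root by its own half-edge $p$. This vertex is admissible for every $u$. Contracting the root edge gives $u$. If $u$ consists of hairs only, the vertex can also be deleted, which leaves a hair $x$ at the root. Thus
$$\partial y(u)+y(\partial u)=u-\eta(u)\,T_x .\tag{4.1}$$
So $\eta$ is a quasi-isomorphism. Equation (4.1) also shows that, for each letter $z$,
$$T_z-1=\partial\big(y(T_z)-y(1)\big).$$
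If a dg ideal $I\subset V$ contains some $T_z$, then $1$ is a boundary in $V/I$. In that case $V/I$ is acyclic, and $\eta\colon I\to\mathbb K$ is a quasi-isomorphism.

The factor $V_v$ is the dg ideal spanned by the monomials that make $v$ admissible. It contains $T_p$. Hence $\eta\colon V_v\to\mathbb K$ is a quasi-isomorphism, which proves the first assertion.

For $\mathsf C_0$, replace $V$ by the subalgebra $V^0$ of collections with no hair $p$ or $\zeta$ anywhere. It is preserved by $y$, so (4.1) still holds. There are two cases.

- If $v$ is not a black source of the core, it already has a half-edge $p$ or $\zeta$. Then $V_v\cap V^0$ contains $T_\xi$ and is quasi-isomorphic to $\mathbb K$.
- If $v$ is a black source, then $V_v\cap V^0=0$. Indeed, $v$ needs a half-edge $p$ or $\zeta$, which cannot be a hair. It leads to a vertex of a tree, attached by $x$ or $\xi$. That vertex again needs such a half-edge, and so on indefinitely. This is impossible in a finite tree.

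This proves the second assertion. The third follows from the first two. ∎

*Proof of Theorem 4.3.* A tree with $N$ vertices has $D=N+2$, and a strand has $D=2$. No non-zero combination of the two strands is a cocycle, because no such combination commutes with all of $\mathfrak a$. Together with Lemma 4.4 and Theorem 2.1, this gives
$$H_D(\mathsf C/\mathsf C_0)=0\quad(D\leq2),\qquad\quad H_D(\mathsf C_0)=0\quad(D\leq1).$$

The differential preserves the number of components. Filter $S(\mathsf C)/S(\mathsf C_0)$ by the number of components outside $\mathsf C_0$. The associated graded complex is $S^{\geq1}(\mathsf C/\mathsf C_0)\otimes S(\mathsf C_0)$. By the Künneth formula, disconnected graphs contribute homology only for $D\geq3+2=5$.

So only connected graphs contribute to degrees $0$ and $1$, which correspond to $D=3$ and $D=4$. Trees in these degrees have arities $1$ and $2$ respectively, and these arities are excluded from the statement. In positive loop order, Lemma 4.4 gives $H^\bullet(\mathsf G^{\rm s})=H^\bullet(\mathsf G^{\rm bi})$. Theorem 2.1 completes the proof. ∎

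**Corollary 4.5.** *Let $\ell$ be a universal $L_\infty$-structure on $\mathfrak a$ with $\ell_1=0$ and $\ell_2=\{\cdot,\cdot\}$. Then $\ell$ is isomorphic to $\theta^{(c)}$ for some $c$, by a universal $L_\infty$-isomorphism whose linear part is the identity. This isomorphism is unique up to homotopy.*

*Proof.* Suppose that $\ell$ and $\theta^{(c)}$ agree in arities below $N$, where $N\geq3$. Their difference in arity $N$ is a cocycle of degree one in $\mathsf D$. By Theorem 4.3 it is exact if $N\neq6$. For $N=6$ it is exact for exactly one $c$, and the lower brackets do not depend on $c$. A primitive has arity $N-1\geq2$. Its exponential removes the difference without changing lower arities. The composite of these corrections converges arity by arity.

For uniqueness, take a universal automorphism of $\theta^{(c)}$ whose linear part is the identity. Its first non-trivial component is a cocycle of degree zero and arity at least two. By Theorem 4.3 it is the coboundary of some $h$. Composing with $\exp(-[\theta^{(c)},h])$, which is homotopic to the identity, removes this component. We conclude by induction on the arity. ∎

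### 4.3 The obstruction is hit

It remains to exclude $c=0$. Assume $m,r\geq2$ and consider
$$\mathscr H=\xi^1p_1+\xi^2p_2+\zeta_1p_2-\zeta_2p_1 .$$
This is the Lie bialgebroid of the symplectic plane, extended trivially in the other base and fibre directions.

Let $\mathfrak s$ be the Lie algebra spanned by $\partial_3,\dots,\partial_m$ and the Hamiltonian vector fields
$$v_\varphi=\partial_1\varphi\,\partial_2-\partial_2\varphi\,\partial_1,\qquad\varphi\in\mathbb K[x^1,x^2].$$
It contains every $\partial_\mu$. Identify $e_1,e_2$ with $\partial_1,\partial_2$, let $\mathfrak s$ act on them by Lie derivatives, and let it annihilate the other $e_a$. This embeds $\mathfrak s$ in $\mathfrak a^0$ as a subalgebra commuting with $\mathscr H$.

**Lemma 4.6.** *Let $(H_t,R_t)$ be a deformation of $\mathcal O_E$ over $\mathbb K[[t]]$ with first-order class $\mathscr H$. Then the action of $\mathfrak s$ on $R$ does not lift to an action on $R_t$ by $\mathbb K[[t]]$-linear derivations.*

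*Proof.* The first-order parts of the commutator of $H_t$ and of $\alpha-\beta$ depend linearly on the class of the deformation. By Proposition 4.2 they can be read off from (I) and (II). Since $\alpha$ and $\beta$ have commuting images,
$$\alpha\big([x^\mu,x^\nu]\big)=\big[\alpha(x^\mu),(\alpha-\beta)(x^\nu)\big]=\pm t^2\rho_a^\mu\sigma^{a\nu}+O(t^3)$$
for any lifts of the coordinates. So $[x^1,x^2]=\pm t^2+O(t^3)$, and the commutators of all other pairs of coordinates are $O(t^3)$.

Suppose that a lift $v\mapsto\nabla_v$ exists. The derivations $\nabla_{\partial_\mu}$ commute. Their Koszul complex deforms the polynomial de Rham complex, so its cohomology is $\mathbb K[[t]]$, in degree zero. Hence there are lifts $X^\nu$ of the coordinates with $\nabla_{\partial_\mu}X^\nu=\delta^\nu_\mu$. Their commutators $\hbar^{\mu\nu}=[X^\mu,X^\nu]$ are killed by every $\nabla_{\partial_\mu}$, so they are constants.

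Put $\hbar=\hbar^{12}$. It is non-zero and divides every $\hbar^{\mu\nu}$. Symmetrisation identifies $R_t$ with $\mathbb K[X][[t]]$, carrying the Moyal product, and $\nabla_{\partial_\mu}$ with $\partial/\partial X^\mu$.

Let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ be formal variables, and put $a_\mu=0$ for $\mu\geq3$. Write $\omega=a_1b_2-a_2b_1$ and $Z_a=\exp(a_1X^1+a_2X^2)$. Let $\nabla_a$ be the lift of $v_\varphi$ for the generating series $\varphi=\exp(a_1x^1+a_2x^2)$. The relations of $\mathfrak s$ give
$$[\nabla_{\partial_\mu},\nabla_a]=a_\mu\nabla_a,\qquad[\nabla_a,\nabla_b]=\omega\,\nabla_{a+b}.\tag{4.2}$$

The first relation forces $\nabla_aX^\nu=u^\nu Z_a$ with $u^\nu\in\mathbb K[[a,t]]$. We also have $\hbar^{-1}[Z_a,X^\nu]=w^\nu Z_a$, where $w^1=-a_2$ and $w^2=a_1$. Applying $\nabla_a$ to the constant $[X^\mu,X^\nu]$ gives $u^\mu w^\nu=u^\nu w^\mu$. Since $a_1$ and $a_2$ are coprime, $u^\nu=\tau(a)\,w^\nu$ for a single series $\tau$. Therefore
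$$\nabla_a=\tau(a)\,\hbar^{-1}[Z_a,\cdot\,],\qquad\tau\equiv1\pmod t .$$

Since $[Z_a,Z_b]=2\sinh(\hbar\omega/2)\,Z_{a+b}$, the second relation in (4.2) becomes
$$\frac{\tau(a+b)}{\tau(a)\,\tau(b)}=\frac{\sinh(\hbar\omega/2)}{\hbar\omega/2}=1+\frac{\hbar^2\omega^2}{24}+\cdots .$$
Setting $b=a$ gives $\log\tau(2a)=2\log\tau(a)$, so $\log\tau$ is linear in $a$. The left-hand side is then $1$. This contradicts $\hbar\neq0$. ∎

The Lie bialgebroid structures on $E\otimes\Lambda$ that vanish modulo the maximal ideal form a groupoid. Its morphisms are the bundle isomorphisms, possibly moving the base, that reduce to the identity. A *quantization functor* is a family of functors from these groupoids to the groupoids of deformations of $\mathcal O_E$. We require it to be compatible with change of $\Lambda$. For $\Lambda=\mathbb K[t]/(t^2)$ we require it to agree with Proposition 4.2 on objects and on morphisms.

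*Proof of Theorem 1.2.* Suppose $\mathfrak g_E$ is formal. By Proposition 4.2 there is an $L_\infty$ quasi-isomorphism $(\mathfrak a,\{\cdot,\cdot\})\to\mathfrak g_E$. After composing with an automorphism of $\mathfrak a$, we may assume that it induces the identity on cohomology. It sends $t\mathscr H$ to a Maurer–Cartan element $\gamma$, and so gives a deformation $(H_t,R_t)$ with first-order class $\mathscr H$. The twisted morphism induces the middle arrow in a sequence of Lie algebra maps
$$\mathfrak s\to H^0\big(\mathfrak a[[t]],\,t\{\mathscr H,\cdot\}\big)\to H^0\big(\mathfrak g_E[[t]],\,d+[\gamma,\cdot]\big)\to\operatorname{Der}(R_t).$$
Modulo $t$ the composite is the natural action. This contradicts Lemma 4.6.

Now suppose a quantization functor exists. Applying it to $t\mathscr H$ modulo all powers of $t$ gives a deformation $(H_t,R_t)$. For $v\in\mathfrak s$ and a further parameter $s$ with $s^2=0$, the functor sends the automorphism $1+sv$ to an automorphism $1+s\nabla_v$. Compatibility with the substitutions $s\mapsto\lambda s$ and $s\mapsto s_1+s_2$ shows that $v\mapsto\nabla_v$ is linear. Compatibility with $s\mapsto s_1s_2$, applied to group commutators, shows that it preserves brackets. This again contradicts Lemma 4.6. ∎

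*Proof of Theorem 1.1.* Propositions 4.1 and 4.2 identify the cohomology of $\mathfrak g_E$ and provide a universal minimal model. Corollary 4.5 then gives a universal quasi-isomorphism $(\mathfrak a,\theta^{(c)})\to\mathfrak g_E$. The constant $c$ does not depend on $m$ and $r$. It is rational, because every construction can be made over $\mathbb Q$. If $c$ were zero, $\mathfrak g_E$ would be formal for $m=r=2$, contrary to Theorem 1.2. ∎

### 4.4 Application to quantization and future directions

Normalise $\Theta_3$ as in Theorem 1.1. Morand calls the Maurer–Cartan elements of $\theta$ formal "quantizable Lie bialgebroids". An $L_\infty$ quasi-isomorphism induces an equivalence of deformation groupoids, so Theorem 1.1 justifies this name.

**Corollary 4.7.** *For every $\Lambda$, the groupoid of bialgebroid deformations of $\mathcal O_E$ over $\Lambda$ is equivalent to the groupoid of quantizable Lie bialgebroids over $\Lambda$ and their gauge equivalences. The equivalence is natural in $\Lambda$ and defined over $\mathbb Q$.*

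By Corollary 4.5, the identification of the minimal model with $\theta$ is unique up to homotopy. This contrasts with Lie bialgebras, whose universal formality morphisms are classified by Drinfeld associators [14].

These results have the following limits. Morand's no-go conjecture states that Lie bialgebroids have no universal quantization. We have proved it in the form given in the programme of [15, Section 4.4], as the non-existence of a formality morphism, and also for quantization functors. We have not excluded a formula with wheels that is defined on objects only and is not compatible with automorphisms. In particular, our theorems neither prove nor disprove Xu's conjecture.

All our statements about $\theta$ concern trivial bundles over affine space, although Lemma 3.1 and Proposition 3.2 hold over any base. The corresponding programme for Lie-quasi bialgebroids, also proposed in [15], requires a deformation complex for quasi-bialgebroids and is not treated here.
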